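# Phase Coexistence in the Dissipative Far-East Chain: Long-Lived but Quantum Fragile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuations usually prevent one-dimensional systems from sustaining two stationary phases. A recent numerical study reported an exception: the dissipative far-East chain appeared to stay bistable in a transverse field $\Omega$, up to a finite critical value. We prove that at weak field this coexistence is only metastable. For every nonzero bias and all sufficiently small $\Omega\neq0$, the infinite chain has a unique stationary state, and rings mix in a time logarithmic in their size. At zero bias, the magnetization of the polarized state decays as $\exp(-32\,\Omega^4t/\gamma^3)$, where $\gamma$ is the dissipation strength. The error in this law vanishes as $\Omega/\gamma\to0$, uniformly in time and system size, and so does any stationary magnetization. The decay is caused by the coherent nucleation of two adjacent reversed spins.

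***Introduction–*** Driving and dissipation can produce collective states with no equilibrium analogue [1]. One example is bistability over an open set of parameters, which Toom's rule achieves in two dimensions by eroding droplets of either phase [2,3].

One dimension is more restrictive. Classical attractive nearest-neighbour chains with positive flip rates have a unique stationary state [4], and the robust counterexample of Gács is very elaborate [5]. In several dissipative quantum chains, numerical and spectral studies find that mean-field bistability gives way to a crossover or to metastability [6,7]. The open quantum East model also has metastable states [8].

Brighi, Frazzei, Lesanovsky, Garrahan and Biella recently proposed that a kinetically constrained chain, the far-East model, escapes this pattern [9]. From cluster mean-field theory and tensor-network trajectories, they concluded that its bistability survives a transverse field in a finite interval of biases, with $\Omega_c\approx0.15\gamma$ at zero bias. Existing theorems do not decide the matter. Gray's result [4] is classical, and perturbative uniqueness criteria for quantum lattices [10,11] start from a dynamics that already relaxes to a unique state.

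In this Letter we determine rigorously what a weak field does to this model. It removes one of the two polarized phases when there is a bias, and depolarizes both when there is none. We also obtain the exact leading-order lifetime at zero bias.

The physical picture is the classical one of droplet growth [3] and annihilating domain walls [12]. Our task is to establish it for the full quantum dynamics, without an effective rate equation. We use drift and minorization arguments [13], and contraction in the quantum Wasserstein distance [14], a route to rapid mixing developed for Gibbs samplers in Refs. [15,16]. Complete proofs are in the End Matter.

***Model–*** Consider $N$ spins $1/2$ on a ring, evolving by

$$\dot\rho=-i[H,\rho]+\sum_{j,\pm}\Big(L_j^\pm\rho L_j^{\pm\dagger}-\tfrac12\{L_j^{\pm\dagger}L_j^\pm,\rho\}\Big),\tag{1}$$

with $H=\Omega\sum_jS^x_j$ and

$$L_j^+=\sqrt{\tfrac{\gamma(1+\delta)}2}\,S_j^+\,\mathbb P^\uparrow_{j+1}\mathbb P^\uparrow_{j+2},\qquad L_j^-=\sqrt{\tfrac{\gamma(1-\delta)}2}\,S_j^-\,\mathbb P^\downarrow_{j+1}\mathbb P^\downarrow_{j+2}.$$

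Here $\mathbb P^{\uparrow,\downarrow}_j$ are the spin projectors and $\delta\in[-1,1]$ is the bias. This is the model of Ref. [9] without classical noise. We call $L^+$ an up jump and $L^-$ a down jump.

Write $\sigma_j=2S_j^z$, $X_j=2S^x_j$ and $g=|\Omega|/\gamma$, and measure time in units of $2/\gamma$. Up to a unitary change of sign, $H=g\sum_jX_j$, and the jump rates are $1\pm\delta$. We denote the evolution of states by $P_t$, the polarized states by $|\!\Uparrow\rangle$ and $|\!\Downarrow\rangle$, and the magnetization by $m=N^{-1}\sum_j\langle\sigma_j\rangle$.

A bond carries a *wall* if its spins differ, and is *aligned* otherwise. A *domain* is a maximal block of equal spins, and an *isolated spin* is a domain of length one. Each domain of length at least two extends one site to the left at rate $1\pm\delta$. Equivalently, a wall hops left when the bond on its right is aligned, and annihilates with any wall it lands on.

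***Steady-state phase diagram–*** Our first result excludes bistability at weak field outside a cusp around $\delta=0$. Set $t_*=2g^{-31}$.

**Theorem 1.** *There is $g_0>0$ such that the following holds for $0<g\le g_0$ and $|\delta|\ge g^{1/10}$. On every ring with $N\ge1/g$, and for all states $\rho,\rho'$,*

$$\|P_t\rho-P_t\rho'\|_1\le4N\,2^{-\lfloor t/t_*\rfloor}.\tag{2}$$

*The infinite chain has exactly one stationary state. Every initial state converges to it exponentially fast on local observables, and it satisfies $\operatorname{sgn}(\delta)\langle\sigma_j\rangle\ge1-Cg^{1/2}$.*

Thus no $\delta\neq0$ has a bistable interval $0<\Omega<\Omega_c(\delta)$, contrary to the phase diagram of Ref. [9].

The mechanism is simple. For $\delta>0$, the left end of an up domain moves at speed $1+\delta$ and its right end at speed $1-\delta$, so it expands in a moving frame. We show that interference cannot prevent the field from creating such domains, whatever the initial state. Once they have grown, the state is locally almost pure, and this purity erases the memory of the initial condition.

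***Relaxation dynamics–*** At $\delta=0$ droplets have no drift, and the decay is subtler.

**Theorem 2.** *There are $b,C,g_0>0$ such that the following holds for $\delta=0$, $0<g\le g_0$ and $N\ge1/g$. Starting from $|\!\Uparrow\rangle$,*

$$\sup_{t\ge0}\big|m(t)-e^{-\Gamma t}\big|\le Cg^b,\qquad\Gamma=64g^4.\tag{3}$$

*Starting from any state, $|m(t)|\le Cg^b$ for $t\ge2t_*$. Both statements also hold for translation-invariant states of the infinite chain. In particular, every translation-invariant stationary state has $|m|\le Cg^b$.*

In the original units the rate is

$$\Gamma=32\,\Omega^4/\gamma^3 .$$

The stationary branches of Ref. [9], which approach $m=\pm1$ as $\Omega\to0$, therefore do not exist in the infinite chain.

The constant has a short interpretation. An isolated spin cannot grow, and the field creates it with amplitude $-2ig$. Two adjacent reversed spins have amplitude $(-2ig)^2$ and decay at rate 2, so they are produced at rate $32g^4$ per site. The length of the resulting droplet, minus one, is an unbiased random walk started at 1. On average each pair thus reverses one spin for good, which gives $\dot m=-64g^4m$. The proof must control corrections from pre-existing walls, which could otherwise enter at the same order.

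Equation (3) suggests an explanation for the simulations of Ref. [9], although those fields are outside the range of our proof. At $\Omega=0.075\gamma$ the formula gives a lifetime near $10^3/\gamma$. This exceeds the time $2N/\gamma=384/\gamma$ that a wall needs to cross the simulated chain of 192 sites. At $\Omega=0.15\gamma$ it gives only about $60/\gamma$. A relaxation time proportional to $N$ at the smaller field is therefore compatible with a finite lifetime.

***Conclusions–*** A weak transverse field destroys the polarized phase coexistence of the far-East chain. What remains of its robustness is a long lifetime, because nucleation needs two coherent flips.

Three questions remain open. At $\delta=0$ we prove that the stationary magnetization tends to zero with the field, but not that the stationary state is exactly unique. The window $0<|\delta|<g^{1/10}$ is not covered. Finally, we have not optimized $g_0$ or $t_*$, and we prove nothing about fields as large as $0.15\gamma$.

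## End Matter

***Conventions–*** Constants $c,C>0$ do not depend on $g,\delta,N$, and $g$ is small. By spin reversal we take $\delta\ge0$. A quantity is *negligible* if it is $O(g^K)$ for every $K$. Events are identified with diagonal projectors, and $\sigma^j$ is the configuration $\sigma$ with spin $j$ reversed.

The Heisenberg generator is $\mathcal L=\mathcal L_0+g\mathcal V$, with $\mathcal V=i[\sum_jX_j,\cdot\,]$. On diagonal observables $\mathcal L_0$ is the classical generator. We put $Q_t=e^{t\mathcal L_0}$, and use three standard tools.

*Locality* (Theorem 1 of Ref. [17]). A generator term at distance $R$ from the support of $A$, applied to $e^{t\mathcal L}A$ or $Q_tA$, gives norm at most $C\|A\|e^{vt-R/2}$, with $v$ constant. If $A$ is supported on an arc, discarding all terms beyond distance $R$ causes an error of the same form. These tails are summable, so truncation errors stay negligible after applying $\mathcal V$.

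*Bounds on coherences.* For diagonal $F$, the operator $i[X_j,F]$ is a sum of off-diagonal $2\times2$ blocks, so

$$\pm i[X_j,F]\le|F(\sigma^j)-F(\sigma)|.\tag{4}$$

If $A$ reverses a fixed set of spins and connects only the events $E$ and $E'$, then Cauchy–Schwarz gives

$$|\langle A\rangle|\le2\|A\|\sqrt{\langle E\rangle\langle E'\rangle}.\tag{5}$$

*Gentle measurement* [18]. For a projector $\Pi$ and a state $\rho$, $\|\rho-\Pi\rho\Pi\|_1\le C\langle1-\Pi\rangle^{1/2}$.

***Nucleation–*** We first rule out states that avoid up jumps by interference.

**Lemma 1.** *For every state and site $x$, an up jump occurs within distance $C$ of $x$ before time 1 with probability at least $cg^{30}$.*

*Proof.* Let $\eta$ be the expected number of such jumps. Call a spin pattern $\eta$-rare if $\int_0^1[t(1-t)]^k\langle\text{pattern}\rangle\,dt\le C\eta$ for its translates near $x$. At each step below, $k$ increases by one and the neighbourhood shrinks by a few sites. Initially $k=0$, and ${\downarrow\uparrow\uparrow}$ is $\eta$-rare.

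Let $|\phi\rangle$ be a combination of rare patterns on a block, with two properties:

- $\sum_{j\in\text{block}}X_j|\phi\rangle$ is a nonzero multiple of a pattern $|\pi\rangle$, plus rare patterns.
- Any configuration sent by a down jump into the support of $\phi$ contains a rare pattern.

Take $A=|\phi\rangle\langle\pi|$. Then $\mathcal LA$ contains a nonzero multiple of $ig|\pi\rangle\langle\pi|$. Every other term of $\mathcal LA$, and $A$ itself, has a rare pattern on at least one side. Multiply $d\langle A\rangle/dt=\langle\mathcal LA\rangle$ by $[t(1-t)]^{k+1}$ and integrate by parts. By (5), $\pi$ is $(\sqrt\eta/g)$-rare.

Apply this four times:

| $\phi$ | $\pi$ | also rare afterwards |
|---|---|---|
| ${\downarrow\uparrow\uparrow\uparrow\uparrow}$ | ${\uparrow\uparrow\uparrow\uparrow\uparrow}$ | ${\uparrow\uparrow}$ |
| ${\uparrow\uparrow\uparrow}$ | ${\uparrow\downarrow\uparrow}$ | |
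| ${\uparrow\uparrow\downarrow}+{\uparrow\downarrow\uparrow}-{\downarrow\uparrow\uparrow}$ | ${\uparrow\downarrow\downarrow}$ | ${\uparrow}$ |
| ${\uparrow}$ | ${\downarrow}$ | |

In the first row, a down jump cannot flip a spin of the block, since it leaves three consecutive down spins. In the other rows, undoing a down jump only adds an up spin. So the second property always holds.

At the end both ${\uparrow}$ and ${\downarrow}$ are rare, which forces $\eta^{1/16}g^{-15/8}\ge c$. Hence $\eta\ge cg^{30}$. The rates are bounded, so the expected number of jumps after a first one is at most $C$. The probability of a first jump is therefore at least $c\eta$. ∎

***Growth–*** Label the bond $(y,y+1)$ by $y$. For an integer centre $z$, give it the weight $w_y=\sum_{n\in\mathbb Z}e^{-|y-z+nN|/\ell}$, and interpolate linearly for real $z$. The total weight is $Z_0\asymp\ell$.

Let the centre move left at unit speed. Then $\partial_tw_y$ is a forward difference in $y$, so

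$$\sum_{y=a}^{a'}\partial_tw_y=w_{a'}-w_a+O\big((w_a+w_{a'})/\ell\big).\tag{6}$$

For a set $S$ of bonds, let $B(S)$ be the sum of $w_a+w_{a'}$ over its maximal intervals $[a,a']$. An interval that misses the centre weighs at most $C\ell$ times its ends. Applying this to $S$ or to its complement gives

$$B(S)\ge(c/\ell)\min\{w(S),Z_0-w(S)\}.\tag{7}$$

We treat two cases together.

| case | $\ell$ | $U$ is the weight of | $Z$ | $\beta$ |
|---|---|---|---|---|
| $\delta\ge g^{1/10}$ | $g^{-1/5}$ | ${\uparrow\uparrow}$ bonds | $Z_0$ | $\delta$ |
| $\delta=0$ | $g^{-\theta}$, fixed $0<\theta\le\frac15$ | aligned bonds | $Z_0/6$ | $1$ |

Call a configuration *good at $z$* if $U\ge Z/2$, and *bad* otherwise.

**Lemma 2.** *For every initial state, every $z$ and all $t\ge g^{-31}$, the probability of being bad at $z$ is negligible. From $|\!\Uparrow\rangle$ this holds for all $t\ge0$.*

*Proof.* **Drift.** We claim that for $0<\mu\le c_0\beta$, with $c_0$ small,

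$$(\partial_t+\mathcal L)e^{-\mu U}\le\mu e^{-\mu U}\Big[-\frac{c\beta}{\ell}\min(U,Z-U)+Cg\ell\Big].\tag{8}$$

By (4), the field contributes the last term. The rest is at most $-\mu e^{-\mu U}D$, where

$$D=\partial_tU+\sum_{\text{jumps}}\text{rate}\times\big(\Delta U-\mu(\Delta U)^2\big).$$

In the biased case, let $S$ be the set of ${\uparrow\uparrow}$ bonds. An interval $[a,a']$ of $S$ gains between $w_{a-1}$ and $3w_a$ at rate $1+\delta$. It loses $w_{a'}$ at rate at most $1-\delta$. With (6), $D\ge(\delta-C/\ell-C\mu)B(S)$, and (7) gives (8).

In the unbiased case, let $S$ be the union of all stretches of two or more consecutive walls. A stretch $[a,a']$ loses its last two walls at rate 1. With (6), it contributes at least $c(w_a+w_{a'})$ to $D$.

For a lone wall at $y$, the hop and the motion of the weights cancel up to a second difference of $w$. Its contribution is at least $-Cw_y/\ell^2$. Each lone wall has an aligned neighbour, so

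$$D\ge cB(S)-CU/\ell^2,\qquad U\le Z_0-w(S)\le3U.$$

By (7), $D\ge cU/\ell$ when $U\le Z_0/4$, and $D\ge-C/\ell$ always. These bounds imply (8).

Dividing (8) by $\mu$ and letting $\mu\to0$ also gives

$$\frac{d\langle U\rangle}{dt}\ge\frac{c\beta}{\ell}\langle\min(U,Z-U)\rangle-Cg\ell.\tag{9}$$

Put $\lambda=c_0\beta/2$ and $\tau=\ell^3$. Then $g\ell\tau\to0$, and $e^{-\lambda Z}$ is negligible.

**Persistence.** Start from a state supported on good configurations, and let $t\le3\tau$. Equation (8) with $\mu=2\lambda$ gives $\langle e^{-2\lambda U}\rangle\le3e^{-\lambda Z}$. Hence $U<Z/4$ has negligible probability, and

$$\langle e^{-\lambda U}1_{U<Z/4}\rangle\le3e^{-3\lambda Z/4}.$$

Now use (8) with $\mu=\lambda$, separating the ranges $U<Z/4$, $Z/4\le U\le3Z/4$ and $U>3Z/4$:

$$\frac d{dt}\langle e^{-\lambda U}\rangle\le-c\lambda\beta\langle e^{-\lambda U}\rangle+Ce^{-3\lambda Z/4}.$$

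By Markov's inequality, the bad probability is at most a negligible $\varepsilon$ for $\tau\le t\le3\tau$. From $|\!\Uparrow\rangle$ we start with $U\ge Z$, so this holds for all $t\le3\tau$.

Let $\Pi$ be the initial good projector, and let $Y$ be the Heisenberg-evolved bad projector at a time in $[\tau,3\tau]$. We have shown $\Pi Y\Pi\le\varepsilon$. Since $0\le Y\le1$,

$$Y\le\|Y\|(1-\Pi)+3\sqrt\varepsilon.\tag{10}$$

**Growth of a seed.** Just after an up jump near the centre, the state is supported on $U\ge1$. From such a state, (8) gives $\langle e^{-\lambda U}\rangle\le1-\lambda/2$ for $t\le\tau$. Therefore

$$\tfrac12\le\langle U1_{\rm bad}\rangle+Z\langle1_{\rm good}\rangle.$$

Denote the average over $[0,\tau]$ by a bar. Integrating (9) gives

$$\overline{\langle U1_{\rm bad}\rangle}\le\frac{C\ell^2}{\beta\tau}+\frac{Cg\ell^2}\beta+C\ell\,\overline{\langle1_{\rm good}\rangle}.$$

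The first two terms tend to zero. So at some time before $\tau$ the good probability is at least $c/\ell$, and (10) preserves it until the end of a block of duration $3\tau$.

Decompose the evolution according to the first up jump near the centre. Lemma 1 shows that over one block $\|Y\|\le1-q$, with $q=cg^{30}/\ell$. Iterating (10), the bad probability after $n$ blocks is at most $(1-q)^n+3\sqrt\varepsilon/q$. This is negligible for times beyond $g^{-31}$. From $|\!\Uparrow\rangle$, the first term carries an additional factor $\varepsilon$. ∎

***Proof of Theorem 1–*** For traceless Hermitian $Y$, the Wasserstein norm [14] is, up to normalization,

$$\|Y\|_W=\inf\Big\{\sum_j\|Y_j\|_1:\ Y=\sum_jY_j,\ \operatorname{tr}_jY_j=0\Big\}.$$

Let $R_j$ be the channel that resets spin $j$ to ${\uparrow}$. Number the sites by their distance from a chosen site 1. Then

$$Y=\sum_kR_1\cdots R_{k-1}(1-R_k)Y.\tag{11}$$

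The $k$th term has zero partial trace over site $k$, and norm at most $2\|\operatorname{tr}_{1\dots k-1}Y\|_1$. In particular $\|Y\|_1\le\|Y\|_W\le2N\|Y\|_1$.

Let $Y_0=\rho-\rho'$ be a difference of states with $\operatorname{tr}_1Y_0=0$. For $Y=P_tY_0$ and $t\le t_*$, locality shows that the terms of (11) with $k>Ct_*$ have negligible total norm. It therefore suffices to prove

$$\|P_{t_*}Y_0\|_1=o(1/t_*).\tag{12}$$

Indeed, $P_{t_*}$ then contracts $\|\cdot\|_W$ by a factor $1/2$, which gives (2).

**Purity.** Start from a state supported on configurations good at $z$. We have

$$\min(U,Z-U)\ge(Z-U)/3-Z1_{U<Z/4},$$

and the last event stays negligible up to time $\tau$. Equation (9) then gives

$$\langle Z-U\rangle_\tau\le Cg\ell^2/\delta\le Cg^{1/2}.\tag{13}$$

A down spin within distance $\ell$ of the centre makes $Z-U\ge c$.

Now take an arc $J$ of length $O(\tau)$, and a state $\rho$ supported on configurations good at all centres in $J+\tau$. By a union bound over $O(\tau/\ell)$ centres, $J$ is entirely up at time $\tau$, except with probability $Cg\ell^4/\delta\le Cg^{1/10}$. With $R_J=\prod_{j\in J}R_j$, gentle measurement gives

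$$\|(1-R_J)P_\tau\rho\|_1\le Cg^{1/20}.\tag{14}$$

**Erasure.** Apply (11) to $P_{g^{-31}}Y_0$, and let $Y^{(0)}$ be one of its terms. It is a combination of four states. Each has negligible bad probability at every centre, by Lemma 2 and because resets only increase $U$. By (10), the same holds for the states composing $Y^{(n)}=P_{n\tau}Y^{(0)}$, for each fixed $n$.

The operator $Y^{(0)}$ has zero partial trace over one site. By locality, $R_JY^{(n+1)}$ is negligible for an arc $J$ of length $C(n+1)\tau$ around that site.

Let $\Pi$ project onto configurations good at all centres in $J+\tau$. Replacing $Y^{(n)}$ by $\Pi Y^{(n)}\Pi$ costs a negligible error. Applying (14) to the positive and negative parts of $\Pi Y^{(n)}\Pi$ gives

$$\|Y^{(n+1)}\|_1\le C_ng^{1/20}\|Y^{(n)}\|_1+\text{negligible}.$$

After 1300 steps the norm is $O(g^{65})$. Summing the $O(t_*)$ relevant terms proves (12).

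For the infinite chain, take an observable on $n$ consecutive sites. By locality, its evolution up to time $t$ agrees with that on a ring of about $n+Ct+1/g$ sites, with error $O(e^{-t})$. Equation (2) then gives exponential convergence to a limit independent of the initial state. The polarization bound follows from Lemma 2 and (13). ∎

***Rare configurations at zero bias–*** From now on $\delta=0$. Averaging the initial state over translations leaves $m(t)$ unchanged, so we assume translation invariance. Put $r=g^{-\theta}$, with $\theta$ to be chosen small. By Lemma 2 with $\ell=r$, after time $g^{-31}$ any interval of $6r$ bonds contains an aligned bond, except with negligible probability. From $|\!\Uparrow\rangle$ this holds at all times.

**Two classical inequalities.** Let $M=\sum_j\sigma_j$, and let $W$ be the number of walls. Call a domain *long* if its length is at least two. Let $a$ count the long domains whose left neighbour is an isolated spin. Then $\mathcal L_0W=-2a$.

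Also $\mathcal L_0M=2\sum_is_i=\sum_i(s_{i-1}+s_i)$, where $s_i$ are the signs of the successive long domains. Two successive equal signs require an isolated spin just before the second domain. Hence

$$\mathcal L_0(W\pm M)\le0.\tag{15}$$

Next, let $d_i$ be the domain lengths, and let $S_n$ count the domains with $d_i\le n$. Define

$$\Psi=-\sum_i\big[(n+1-d_i)_+\big]^2.$$

A long domain with long neighbours grows and shrinks at rate 1. Taking second differences gives $\mathcal L_0\Psi\le-S_n+Cn^2I$, where $I$ counts isolated spins.

Let $\mathcal N_\Lambda$ count the positions of $\Lambda$ consecutive walls. Then $I\le\Lambda a+\mathcal N_\Lambda$. So $\Phi=\Psi+\kappa W$, with $\kappa=Cn^2\Lambda$, satisfies

$$\mathcal L_0\Phi\le-S_n+Cn^2\mathcal N_\Lambda,\qquad\tfrac12\kappa W\le\Phi\le\kappa W.\tag{16}$$

**Wall density.** Take $n=\Lambda\approx g^{-1/4}$, and use $S_n\ge W-N/n$. One flip changes $\Phi$ by at most $C\kappa$. By (4) and (16),

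$$\frac{d\langle\Phi\rangle}{dt}\le-\frac{\langle\Phi\rangle}\kappa+CNg^{1/4}.$$

Hence

$$\langle W\rangle/N\le Cg^{1/4}\tag{17}$$

for $t\ge t_*$, and for all $t\ge0$ from $|\!\Uparrow\rangle$. For a general initial state, we now move the time origin to $t_*$.

**A nearly stationary functional.** Fix $t$, and define

$$\omega(A)=\Gamma\int_0^te^{-\Gamma(t-s)}\langle A\rangle_s\,ds.$$

This functional is positive and has mass at most one. Integration by parts gives

$$\omega(\mathcal LA)+\Gamma\omega(A)=\Gamma\big[\langle A\rangle_t-e^{-\Gamma t}\langle A\rangle_0\big].\tag{18}$$

In particular $|\omega(\mathcal LA)|\le Cg^4\|A\|$.

All windows below have length at most a fixed power of $r$. We write $x\prec g^\alpha$ if, for every $\eta>0$, we have $|x|\le g^{\alpha-\eta}$ once $\theta$ and then $g$ are small enough. Inequalities between probabilities written with $\prec$ allow factors $r^C$ and larger windows on the right.

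Say that a configuration on a window is *simple* if at most one spin flip turns it into a configuration with at most one wall. On the infinite line there are four simple types: no wall, one isolated spin, one wall, and one wall plus an isolated spin. Jumps preserve simplicity, and remove the isolated spin at rate 1.

Let $p_k=\omega(E_k)$ for the following events, each of which grows with the window.

| event | description | bound to be proved |
|---|---|---|
| $E_0$ | at least one wall | $p_0\prec g^{1/4}$ |
| $E_1$ | at least two walls | $p_1\prec g^2$ |
| $E_2$ | two non-adjacent walls | $p_2\prec g^{9/4}$ |
| $E_3$ | not simple | $p_3\prec g^4$ |

**Lemma 3.** *These four bounds hold.*

*Proof.* The first follows from (17). We call a pair $\{\sigma,\sigma^j\}$ an *edge*.

Consider an edge, with $j$ central in a large window, whose ends are both simple. Trim a few sites from each side of the window, cutting at aligned bonds, and continue the spins as constants. Both ends become simple configurations of the line, with the same wall parity. After time $r$ they have the same number of walls, zero or one, except with probability $O(e^{-r})$. By locality, $Q_r\Phi$ and $Q_rW$ vary negligibly along this edge.

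Every other edge joins $E_3$ to $E_1$, since a neighbour of a configuration with at most one wall is simple. By (5),

$$\omega(\mathcal VQ_r\Phi)/N\prec\sqrt{p_1p_3}.$$

Under the classical dynamics, an aligned bond never disappears and moves right at rate at most 1. So $\omega(Q_r\mathcal N_\Lambda)/N$ is negligible for $\Lambda\approx10r$. Apply (18) to $Q_r\Phi/N$ and use (16). For a window of length $n$,

$$\omega(Q_rE_1)\le n\,\omega(Q_rS_n)/N\prec\xi,\qquad\xi:=g\sqrt{p_1p_3}+g^4.$$

For $k=1,2,3$, near-stationarity gives

$$\omega(E_k)=\omega(Q_rE_k)+g\int_0^r\omega(\mathcal VQ_sE_k)\,ds+O(rg^4).$$

The first term is at most $\omega(Q_rE_1)$. Jumps on the line preserve the complement of $E_k$, so $Q_sE_k$ is negligible outside $E_k$ on a larger window. A neighbour of $E_2$ lies in $E_0$, and a neighbour of $E_3$ lies in $E_1$. Thus (5) gives

$$p_1\prec g\sqrt{p_1}+g^4,\qquad p_3\prec\xi,\qquad p_2\prec g\sqrt{p_0p_2}+\xi.$$

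Iterate these inequalities in turn, starting from $p_k\le1$. The exponents converge geometrically to $2$, $4$ and $9/4$. For a given $\eta$, finitely many iterations suffice, and we choose $\theta$ afterwards. ∎

***Proof of Theorem 2–*** We will show that, for some $b>0$,

$$\frac gN\omega(\mathcal VQ_rM)=-\Gamma\,\omega(\sigma_0)+O(g^{4+b}),\qquad\frac gN\omega(\mathcal VQ_rW)=O(g^{4+b}).\tag{19}$$

Let $F$ be $Q_rM$ or $Q_rW$. By translation invariance, the quantity to compute is $g\omega(O)$, with $O=i[X_0,F]$. Truncate $O$ to a window $J$ of length $Cr$. In terms of the reduced matrix elements of $\omega$ on $J$,

$$g\,\omega(O)=\sum_{\{\sigma,\sigma'=\sigma^0\}}[F(\sigma)-F(\sigma')]\;2g\operatorname{Im}\omega_{\sigma'\sigma},\tag{20}$$

up to a negligible error.

Call a configuration on $J$ *trivial* if it is the restriction of a polarized line with at most one reversed spin. Two non-adjacent reversed spins both disappear in a time with exponential tail. So an edge with a trivial end contributes negligibly, unless its other end is a pair of adjacent reversed spins. Let $O'$ be the part of $O$ on edges with no trivial end.

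**The pair edges.** Let $\sigma,\sigma'$ be polarized up on $J$, apart from $k$ and $k'$ reversed spins among two adjacent central sites, with $1\le k+k'\le3$. Their total jump rates are $k$ and $k'$. Apply (18) to $|\sigma'\rangle\langle\sigma|$:

$$\frac{k+k'}2\,\omega_{\sigma\sigma'}=-ig\sum_{\sigma_-}\omega_{\sigma_-\sigma'}+ig\sum_{\sigma'_-}\omega_{\sigma\sigma'_-}+\text{error}.\tag{21}$$

Here $\sigma_-$ runs over the configurations obtained by restoring one reversed spin of $\sigma$, and likewise for $\sigma'_-$. Besides the $O(g^4)$ from (18), there are two kinds of error terms.

- The field may add a reversed spin. By Lemma 3 and (5), these terms are $\prec g^{k+k'+1}$.
- A jump may feed into $(\sigma,\sigma')$ or straddle the boundary of $J$. Both ket and bra then contain a further reversed spin or wall. For $k=0,1,2$, such a configuration lies in $E_0,E_2,E_3$, respectively. Since $\min(k,k')\le1$, these terms are $\prec g^{k+k'+1/8}$.

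Let $\pi_\uparrow$ and $\pi_\downarrow$ be the $\omega$-probabilities that $J$ is polarized up and down. Induction on $k+k'$ in (21) gives

$$\omega_{\sigma\sigma'}-\pi_\uparrow(-2ig)^k(2ig)^{k'}\prec g^{k+k'+1/8}.$$

There are two pair edges at site 0. To leading order, each carries the current $2g\operatorname{Im}\omega_{\sigma'\sigma}=16g^4\pi_\uparrow$ into the pair.

Under $\mathcal L_0$, the pair becomes a droplet of length $d_s$. The variable $(d_s-1)_+$ is a symmetric random walk started at 1 and stopped at 0, after which the droplet dies at rate 1. Thus

$$\Pr(d_r>0)=O(r^{-1/2}),\qquad\mathbb E\,d_r=1+O(r^{-1/2}).$$

Along a pair edge, $Q_rM$ therefore changes by $-2+O(r^{-1/2})$, and $Q_rW$ by $O(r^{-1/2})$. Add the down background, and use $\pi_\uparrow-\pi_\downarrow=\omega(\sigma_0)+O(p_0)$. We obtain the right-hand sides of (19), with errors $O(g^4r^{-1/2})$ and $\prec g^{4+1/8}$.

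It remains to prove

$$\omega(O')\prec g^{3+1/8}.\tag{22}$$

**The other edges, for $W$.** Edges with two simple ends are negligible, as in Lemma 3. Any other edge of $O'$ joins $E_3$ to a nontrivial configuration with at least two walls, which lies in $E_2$. Hence $\omega(O')\prec\sqrt{p_2p_3}$, which gives (22).

**The other edges, for $M$.** For an operator $A$, define the Dyson terms

$$D_kA=\int_{s_0+\dots+s_k=r}Q_{s_0}\mathcal VQ_{s_1}\cdots\mathcal VQ_{s_k}A.$$

Near-stationarity and locality give, for $K\le4$ and the local operators used here,

$$\omega(A)=\sum_{k<K}g^k\omega(D_kA)+O(g^Kr^C).\tag{23}$$

A matrix element of $D_kA$ is a sum over histories of a ket and a bra, with $k$ flips caused by the field. Between flips, a jump acts on both if both show the same three-spin pattern. A jump available to only one of them damps the history at rate $1/2$. In particular, jumps do not change the set of sites where ket and bra differ. We need three facts.

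*(a) Damping.* Suppose $k\le1$, ket and bra differ throughout, and one of them starts with at most three walls. That side never has more than five walls. Let $j$ be the rightmost site where they differ.

If bond $j+1$ is aligned, exactly one side can jump at $j$, and the history is damped. Otherwise, at most three common jumps align that bond, and they occur within unit time with probability at least $c$. The history is therefore damped by $e^{-cr}$.

Such histories matter only if both sides start in $E_3$, so they contribute $\prec g^4$. This covers $D_0A$ for every off-diagonal $A$, and the off-diagonal part of $D_1O'$.

*(b) Polarized initial configurations.* With at most three flips, one side receives at most one and stays trivial. Since $O'$ vanishes when either side is trivial, $D_3O'$ and $D_1D_2O'$ have zero matrix elements between polarized configurations. By (5), their expectations are $\prec\sqrt{p_0}\prec g^{1/8}$.

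*(c) Cancellation between wall orientations.* Let $h$ be the diagonal part of $D_1O'$. It is odd under global spin reversal. It vanishes on a polarized line with at most one reversed spin, because one side receives no flip and stays trivial. On a single wall at bond $y$ it equals $\pm c_y$, according to the orientation.

Put $\tilde\sigma_y=\operatorname{sgn}(\sigma_{y-1}+\sigma_y+\sigma_{y+1})$. Outside $E_2$, up to a negligible error,

$$h=\tfrac12\sum_yc_y(\tilde\sigma_y-\tilde\sigma_{y+1}).$$

The right side has zero mean by translation invariance. Hence $\omega(h)\prec p_2\prec g^{9/4}$.

The operator $D_2O'$ reverses an odd number of spins, so it is off-diagonal. Applying (23) to it with $K=2$, and using (a) and (b), gives $\omega(D_2O')\prec g^{9/8}$. Now (23) with $K=4$ yields

$$\omega(O')\prec g^4+g\cdot g^{9/4}+g^2\cdot g^{9/8}+g^3\cdot g^{1/8}.$$

This proves (22). Fixing $\theta$ small enough gives (19) with $b=\theta/2$.

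**Conclusion.** Let $F_\pm=Q_r(W\pm M)/N$. By (15), $\mathcal L_0F_\pm\le0$. With (19),

$$\omega(\mathcal LF_\pm)\le\mp\Gamma\omega(\sigma_0)+Cg^{4+b}.$$

Equation (15) also gives $|Q_rM-M|\le W-Q_rW$, and hence $|F_\pm\mp M/N|\le W/N$. By (17), $\langle F_\pm\rangle_s=\pm m(s)+O(g^{1/4})$ for all $s\ge0$. Inserting $F_\pm$ into (18), we find

$$\big|m(t)-e^{-\Gamma t}m(0)\big|\le Cg^b .$$

From $|\!\Uparrow\rangle$, this is (3). For a general initial state the time origin was $t_*$, and $e^{-\Gamma t_*}$ is negligible, which gives the second claim.

Finally, restrict a translation-invariant state of the infinite chain to $N$ sites, and close them into a ring. By locality, the magnetization at any fixed time converges to that of the infinite chain as $N\to\infty$. Our bounds are uniform in $N$, so they pass to the limit. ∎

## References

[1] R. Fazio, J. Keeling, L. Mazza and M. Schirò, *Many-body open quantum systems*, arXiv:2409.10300.

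[2] A. L. Toom, Probl. Inf. Transm. **10**, 239 (1974).

[3] C. H. Bennett and G. Grinstein, Phys. Rev. Lett. **55**, 657 (1985).

[4] L. F. Gray, Z. Wahrsch. Verw. Gebiete **61**, 389 (1982).

[5] P. Gács, J. Stat. Phys. **103**, 45 (2001).

[6] H. Landa, M. Schirò and G. Misguich, *Multistability of driven-dissipative quantum spins*, arXiv:1905.10349.

[7] D. C. Rose, K. Macieszczak, I. Lesanovsky and J. P. Garrahan, *Metastability in an open quantum Ising model*, arXiv:1607.06780.

[8] D. C. Rose, K. Macieszczak, I. Lesanovsky and J. P. Garrahan, *Hierarchical classical metastability in an open quantum East model*, arXiv:2010.15304.

[9] P. Brighi, G. Frazzei, I. Lesanovsky, J. P. Garrahan and A. Biella, *Collective dynamics in spin chains with constrained dissipation: classically fragile but quantum robust*, arXiv:2609.38333.

[10] N. Crawford, W. De Roeck and M. Schütz, *Uniqueness regime for Markov dynamics on quantum lattice spin systems*, arXiv:1506.00530.

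[11] L. Bertini, A. De Sole, G. Posta and C. Presilla, *Perturbative criteria for the ergodicity of interacting dissipative quantum lattice systems*, arXiv:2402.15488.

[12] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[13] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

[14] G. De Palma, M. Marvian, D. Trevisan and S. Lloyd, IEEE Trans. Inf. Theory **67**, 6627 (2021).

[15] A. Bakshi, A. Liu, A. Moitra and E. Tang, *A Dobrushin condition for quantum Markov chains*, arXiv:2510.08542.

[16] C. Rouzé and D. Stilck França, *Rapid mixing of Gibbs samplers via quantum Dobrushin–Shlosman conditions*, arXiv:2610.03578.

[17] T. Barthel and M. Kliesch, *Quasi-locality and efficient simulation of Markovian quantum dynamics*, arXiv:1111.4210.

[18] A. Winter, IEEE Trans. Inf. Theory **45**, 2481 (1999).
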